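\documentclass[12pt]{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}

\title{A short computation of the capacities of Besse star-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutt, Ramos and Tanny showed that every common period of a Besse star-shaped domain in $\R^{2n}$ is the value of $n$ consecutive equivariant symplectic homology capacities. More generally, they computed all the capacities of such a domain. We give a short proof of both results that uses no index recurrence, no Floer-theoretic Smith inequality and no barcodes. The proof also shows that the manifolds of closed orbits are integral homology spheres.
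\end{abstract}

\section{Introduction and results}

A Reeb flow on a closed manifold is \emph{Besse} when each of its orbits is periodic, and \emph{Zoll} when moreover the minimal periods all agree. We consider the Reeb flow $\varphi^t$ on the boundary of a \emph{star-shaped domain} $W\subset\R^{2n}$, that is, a compact neighborhood of the origin whose smooth boundary meets every ray from the origin once and transversally. We call $W$ Besse if $\varphi^t$ is. For $T>0$ we write
\[
Y_T=\{z\in\partial W:\varphi^Tz=z\},
\]
and we call $T$ a \emph{period} if $Y_T\neq\emptyset$ and a \emph{common period} if $Y_T=\partial W$.

Ginzburg, G\"urel and Mazzucchelli \cite{GGM} discovered that periodicity can be read off from equivariant spectral invariants. A strongly convex domain is Besse exactly when $n$ consecutive spectral invariants of its Clarke functional agree, and in that case Mazzucchelli and Radeschi \cite{MR} computed the entire sequence. For a star-shaped domain with discrete action spectrum, \cite[Theorem 1.5]{GGM} says that equality of $n$ consecutive Ekeland--Hofer capacities forces the Besse property, and \cite[Question 1.1]{GGM} asks about the converse.

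Gutt, Ramos and Tanny \cite{GRT} proved the converse for the capacities $c_k$ that Gutt and Hutchings \cite{GH} defined using equivariant symplectic homology.\footnote{As in the theorems of \cite{GRT}, all statements below concern $c_k$. Their translation to Ekeland--Hofer capacities in \cite{GRT} goes through the comparison \cite{GR}, which we do not use. That comparison requires care, since a star-shaped domain with $c_1^{EH}<c_1$ is announced in \cite[Section 1.2]{LZ}.} The goal of this note is a simpler proof of their theorem and of its refinement to arbitrary periods. Below, $\mu_-$ is the lower Conley--Zehnder index, recalled in Section~\ref{sec:index}.

\begin{thmintro}[{\cite[Theorem 1]{GRT}}]\label{thm:Besse}
If $\cT$ is a common period of a Besse star-shaped domain $W\subset\R^{2n}$, then
\[
c_k(W)=\cdots=c_{k+n-1}(W)=\cT,\qquad\text{where } k=\tfrac12\big(\mu_-(Y_\cT)-n+1\big).
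\]
\end{thmintro}

\begin{thmintro}[{\cite[Theorem 2]{GRT}}]\label{thm:all}
If $T$ is any period of a Besse star-shaped domain $W\subset\R^{2n}$, then $Y_T$ is connected. Writing $\dim Y_T=2d+1$, we have
\[
c_k(W)=\cdots=c_{k+d}(W)=T,\qquad\text{where } k=\tfrac12\big(\mu_-(Y_T)-n+1\big).
\]
\end{thmintro}

Two further statements follow in a few lines.

\begin{thmintro}\label{thm:Zoll}
A Besse star-shaped domain $W\subset\R^{2n}$ is Zoll if and only if $c_1(W)=\cdots=c_n(W)$. In that case every orbit has minimal period $c_1(W)$.
\end{thmintro}

In \cite[Theorem 3]{GRT} the Besse property is not assumed. It is obtained at the start of the proof by quoting \cite[Theorem 1.5]{GGM}. We do not reprove that quoted step, and Theorem~\ref{thm:Zoll} replaces the rest of the argument.

\begin{thmintro}\label{thm:spheres}
For every period $T$ of a Besse star-shaped domain, $Y_T$ is an integral homology sphere.
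\end{thmintro}

This is \cite[Theorem A]{MR} in the convex case. For star-shaped domains, \cite[Theorem 4]{GRT} gives it over $\F_2$, and the integral version is anticipated there.

\medskip
The proof in \cite{GRT} first shows that $W$ is dynamically convex. It then follows \cite{CGG24} to determine the barcode of symplectic homology, by means of the index recurrence theorem of \cite{CGG24} and the Smith inequality in Floer homology. The latter rests on the equivariant pair-of-pants product \cite{Se,SZ}. We keep the first step, with a full proof, and replace the others by two observations.

First, the indices obey an exact reflection formula about each common period. Dynamical convexity then separates the indices at that period from all other indices, and this alone proves Theorem~\ref{thm:Besse}. Second, if $p$ is a large prime, then between two consecutive common periods at most one period contributes to equivariant homology over $\F_p$ in high degrees. Two Gysin sequences then show that each $Y_T$ is a rational homology sphere, and Theorem~\ref{thm:all} follows by parity. From Floer theory we need only the standard exact sequences, the homology of the ball, and the Morse--Bott description of local homology.

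Several of the ideas have earlier sources. Proposition~\ref{prop:dc} and the argument for it are due to \cite{GRT}, and the Euler characteristic count in Lemma~\ref{lem:one} comes from \cite{CGG24,GRT}. Radeschi and Wilking \cite{RW} used an index gap at common periods, and the torsion produced by prime iterates, in their work on Besse metrics. Their method was carried over to the Clarke functional in \cite{MR}. The count in Proposition~\ref{prop:sphere} is an elementary form of Borel localization. For related uses of high-degree equivariant symplectic homology, see \cite{ACF,Zh,CGG26}.

\section{Preliminaries}

From now on $W$ is a Besse star-shaped domain and $n\geq2$. (For $n=1$ the domain is a disk, $c_k$ is $k$ times its area, and the theorems are immediate.) A common period exists by Wadsley's theorem \cite{Wa}. We rescale so that the least one is $1$, and the common periods are then the positive integers.

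\subsection{Morse--Bott families and their indices}\label{sec:index}

The flow is a locally free circle action on a compact manifold, so it has finitely many stabilizers. Let $L$ be a common multiple of their orders. Every minimal period has the form $1/q$ with $q\mid L$, and every period lies in $\frac1L\Z$.

For a period $T$, the map $\varphi^T$ has finite order and preserves the contact form. Hence $Y_T$ is a closed contact submanifold with tangent spaces $\ker(d\varphi^T-\operatorname{id})$. A \emph{family of period $T$} is a connected component $S$ of $Y_T$, labelled by $T$. It is a closed oriented manifold of odd dimension $2d(S)+1$. The circle $S^1=\R/\Z$ acts on it by rotating the parametrized orbits:
\begin{equation}\label{eq:action}
\theta\cdot z=\varphi^{\theta T}z .
\end{equation}
This action depends on $T$, and not only on the set $S$.

For $z\in Y_T$, trivialize the contact structure $\xi$ over a disk in $\partial W$ spanning the orbit of $z$. The linearized flow over $[0,T]$ becomes a path of symplectic matrices. Let $\mu_-(z,T)$ and $\mu_+(z,T)$ be the least and the greatest Conley--Zehnder index of its small nondegenerate perturbations. They equal the Robbin--Salamon index minus and plus $d(S)$, where $S$ is the family containing $z$. The nullity is constant along $S$, so these indices are too, and we denote them also by $\mu_\pm(S)$.

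\begin{lemma}\label{lem:weights}
There is an integer $m$ with the following property. For each $z\in\partial W$ there are integers $w_1,\dots,w_{n-1}$ with sum $m$ such that, whenever $z\in Y_T$,
\[
\mu_-(z,T)=\sum_j\big(2\lceil w_jT\rceil-1\big),\qquad
\mu_+(z,T)=\sum_j\big(2\lfloor w_jT\rfloor+1\big).
\]
\end{lemma}

\begin{proof}
Averaging a metric on $\xi$ over the flow and taking the polar decomposition gives a flow-invariant compatible complex structure. Let $\tau$ be the minimal period of $z$, and choose a unitary trivialization over a disk spanning the simple orbit. The linearized flow is then a path $\Phi$ in $U(n-1)$ with $\Phi(t+\tau)=\Phi(t)\Phi(\tau)$. After a constant change of basis, $\Phi(\tau)$ is diagonal.

Diagonal loops generate $\pi_1U(n-1)$. So $\Phi|_{[0,\tau]}$ is homotopic with fixed ends to $t\mapsto\operatorname{diag}(e^{2\pi i w_jt})$ for some real numbers $w_j$. By iteration the same holds over $[0,T]$ for every multiple $T$ of $\tau$. Since $\Phi(1)=\operatorname{id}$, the $w_j$ are integers. The displayed formulas are the indices of a direct sum of planar rotations. Finally, $\mu_-(z,1)=2\sum_j w_j-n+1$ is constant on the connected manifold $Y_1=\partial W$, so the sum does not depend on $z$.
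\end{proof}

We read off from these formulas that, for $z\in Y_T$,
\begin{equation}\label{eq:parity}
\mu_\pm(z,T)\equiv n-1 \pmod 2,\qquad |\mu_\pm(z,T)-2mT|\leq n-1 .
\end{equation}
Since $\lceil -a\rceil=-\lfloor a\rfloor$, they also give, for every positive integer $N$,
\begin{equation}\label{eq:symmetry}
\begin{aligned}
\mu_\pm(z,N)&=2mN\pm(n-1),\\
\mu_-(z,T)&=2mN+\mu_-(z,T-N)&&\text{if }T>N,\\
\mu_+(z,T)&=2mN-\mu_-(z,N-T)&&\text{if }T<N.
\end{aligned}
\end{equation}

\subsection{Symplectic homology}\label{sec:SH}

Let $\F$ be a field. We write $SH^I_*(\F)$ for the symplectic homology of $W$ in an action interval $I\subset[0,\infty)$. For $I\subset(0,\infty)$ we write $CH^I_*(\F)$ for its $S^1$-equivariant version. The set of periods is discrete, so intervals of any type make sense. In particular, $\{T\}$ stands for a small window around $T$. We use three standard facts.

\begin{description}
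\item[Exact sequences] (\cite{Vi,BO} and \cite[Section 2]{GG}). If $I$ is cut into a lower interval $I'$ and an upper interval $I''$, there is a long exact sequence
\begin{equation}\label{eq:LES}
\cdots\to SH^{I'}_j\to SH^I_j\to SH^{I''}_j\to SH^{I'}_{j-1}\to\cdots,
\end{equation}
and likewise for $CH$. The groups of an unbounded interval are direct limits over bounded ones. For bounded $I\subset(0,\infty)$ there is a Gysin exact sequence
\begin{equation}\label{eq:Gysin}
\cdots\to SH^I_j\to CH^I_j\to CH^I_{j-2}\to SH^I_{j-1}\to\cdots .
\end{equation}

\item[Star-shaped domains] (\cite{Vi,GH}). The group $SH^{\{0\}}(\F)$ is $\F$ in degree $n$, and $SH^{[0,\infty)}(\F)=0$. The group $CH_j^{(0,\infty)}(\Q)$ is $\Q$ for $j=n+1,n+3,\dots$ and zero otherwise.

\item[Local homology] (\cite[Theorem 5.4 and Appendix B]{KvK}). For each period $T$,
\begin{equation}\label{eq:local}
SH^{\{T\}}_j(\F)\cong\bigoplus_S H_{j-\mu_-(S)}(S;\F),\qquad
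CH^{\{T\}}_j(\F)\cong\bigoplus_S H^{S^1}_{j-\mu_-(S)}(S;\F).
\end{equation}
The sums run over the families of period $T$, and $H^{S^1}$ is Borel homology for the action \eqref{eq:action}.
\end{description}

In \cite{KvK} the groups \eqref{eq:local} appear, over any coefficient ring, as the columns of the first page of the spectral sequences of the action filtration. That result applies when the Reeb flow is periodic, $TW$ is symplectically trivial, and the linearized flow on $\xi$ is complex linear for some compatible complex structure. The last condition rules out twisted coefficients, and we verified it in the proof of Lemma~\ref{lem:weights}.

We also recall a fact from topology. If the orders of all stabilizers of \eqref{eq:action} are invertible in $\F$, then the fibers of $S\times_{S^1}ES^1\to S/S^1$ are $\F$-acyclic, and so
\begin{equation}\label{eq:quotient}
H^{S^1}_i(S;\F)\cong H_i(S/S^1;\F)=0\qquad\text{for } i>2d(S).
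\end{equation}
By \eqref{eq:LES}, the homology of an interval vanishes in any degree in which all of its local groups vanish. By \eqref{eq:local} and \eqref{eq:quotient}, a family $S$ contributes to $SH(\F)$ only in degrees $[\mu_-(S),\mu_+(S)+1]$, and to $CH(\Q)$ only in degrees $[\mu_-(S),\mu_+(S)]$.

\subsection{The capacities}

For $k\geq1$ and $j=n-1+2k$, set
\[
c_k(W)=\inf\big\{t>0:\ CH_j^{(0,t]}(\Q)\to CH_j^{(0,\infty)}(\Q)\text{ is nonzero}\big\}.
\]
This sequence is nondecreasing \cite[Theorem 1.1]{GH}. At $T=c_k(W)$ the map $CH_j^{(0,T)}(\Q)\to CH_j^{(0,T]}(\Q)$ is not onto, so $CH_j^{\{T\}}(\Q)\neq0$. This gives graded spectrality:
\begin{equation}\label{eq:spectrality}
c_k(W)\text{ is the period of a family $S$ with }\ \mu_-(S)\leq n-1+2k\leq\mu_+(S).
\end{equation}

\section{Dynamical convexity and the index gap}\label{sec:gap}

\begin{prop}\label{prop:dc}
Every family $S$ satisfies $\mu_-(S)\geq n+1$.
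\end{prop}

\begin{proof}
We work over $\Q$. If $m\leq0$, then \eqref{eq:parity} gives $\mu_+\leq n-1$ for all families, contradicting $CH^{(0,\infty)}_{n+1}\neq0$. Thus $m>0$, and $\mu_-$ tends to infinity with the period. Let $r$ be the minimum of $\mu_-$, and let $T$ be the largest period at which it is attained.

We have $CH_r^{\{T\}}\neq0$ by \eqref{eq:local}, and $CH_{r-1}^{(0,T)}=0$ by minimality of $r$. Hence $CH_r^{(0,T]}\neq0$. By parity, all families of period greater than $T$ have $\mu_-\geq r+2$. Hence $CH_{r+1}^{(T,\infty)}=0$, and $CH_r^{(0,T]}$ injects into $CH_r^{(0,\infty)}$. The last group is therefore nonzero, which forces $r\geq n+1$.
\end{proof}

\begin{cor}\label{cor:gap}
Let $N$ be a positive integer and $S$ a family of period $T$. Then
\[
\mu_+(S)\leq\mu_-(Y_N)-2\quad\text{if }T<N,\qquad
\mu_-(S)\geq\mu_+(Y_N)+2\quad\text{if }T>N.
\]
\end{cor}

\begin{proof}
By \eqref{eq:symmetry} and Proposition~\ref{prop:dc}, we have $\mu_+(S)\leq 2mN-n-1$ in the first case and $\mu_-(S)\geq 2mN+n+1$ in the second. Compare with $\mu_\pm(Y_N)=2mN\pm(n-1)$.
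\end{proof}

Nothing more is needed for Theorem~\ref{thm:Besse}. The next section serves the other three theorems.

\section{Symplectic homology between common periods}

\begin{lemma}\label{lem:one}
Let $t\geq0$. Suppose that $\mu_+(S)+2\leq\mu_-(S')$ whenever $S$ has period at most $t$ and $S'$ has period greater than $t$. Then $\dim SH^{[0,t]}(\F)=1$ for every field $\F$. In particular, this holds for every integer $t\geq0$.
\end{lemma}

\begin{proof}
Let $r\geq n+1$ be the least value of $\mu_-$ on families of period greater than $t$. Since $SH^{[0,\infty)}=0$, the sequence \eqref{eq:LES} gives
\[
SH_j^{[0,t]}\cong SH_{j+1}^{(t,\infty)} .
\]
The left side vanishes for $j\geq r$ and the right side for $j\leq r-2$. So $SH^{[0,t]}$ is concentrated in a single degree. Its Euler characteristic is the sum of those of the local groups. This sum is $(-1)^n$, because closed manifolds of odd dimension contribute zero. The dimension is therefore $1$.

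The hypothesis is empty for $t=0$, and it holds for positive integers by Corollary~\ref{cor:gap}.
\end{proof}

\begin{prop}\label{prop:sphere}
For every period $T$, the manifold $Y_T$ is connected and is a rational homology sphere.
\end{prop}

\begin{proof}
Fix a prime $p>L$ and take coefficients in $\F_p$. The order of $\varphi^T$ divides $L$, so $\varphi^T$ and $\varphi^{pT}$ generate the same group, and $Y_{pT}=Y_T$ as sets. Let $I=(N,N+1]$ be the interval with integer ends that contains $pT$, and put $b_j=\dim CH_j^I$. We claim that for large $j$,
\begin{equation}\label{eq:squeeze}
\dim H_*(Y_T;\F_p)\ \leq\ b_j+b_{j-1}\ \leq\ 2 .
\end{equation}

\emph{The upper bound.} Lemma~\ref{lem:one} at $t=N$ and $t=N+1$, together with \eqref{eq:LES}, gives $\dim SH^I\leq2$. By \eqref{eq:Gysin} we have $b_j\leq b_{j-2}+\dim SH^I_j$, and $b_j=0$ for $j\leq n$. Iterating, we obtain $b_j+b_{j-1}\leq\dim SH^I\leq 2$.

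\emph{The lower bound.} Let $T'=a/L$ be a period in $I$ other than $pT$. The integer $pLT$ is a multiple of $p$ and $0<|a-pLT|<L<p$, so $p\nmid a$. A point of $Y_{T'}$ with minimal period $1/q$ has a stabilizer of order $qT'=a/(L/q)$. This order divides $a$, so it is prime to $p$. By \eqref{eq:local} and \eqref{eq:quotient}, $CH^{\{T'\}}$ vanishes in high degrees. It follows from \eqref{eq:LES} that
\[
b_j=\dim CH_j^{\{pT\}}=\sum_S\dim H^{S^1}_{j-\mu_-(S)}(S)\qquad\text{for large }j,
\]
where $S$ runs over the families of period $pT$.

On such a family, $1/p\in S^1$ acts by $\varphi^T$, which is the identity there. We thus have a principal circle bundle
\[
S\times B(\Z/p)=(S\times ES^1)/(\Z/p)\longrightarrow (S\times ES^1)/S^1 ,
\]
whose Gysin sequence contains the exact piece
\[
H^{S^1}_{i-1}(S)\to H_i\big(S\times B(\Z/p)\big)\to H^{S^1}_i(S).
\]
The homology of $B(\Z/p)$ is $\F_p$ in every nonnegative degree. So for $i\geq\dim S$, the K\"unneth formula shows that the middle term has dimension $\dim H_*(S)$. Taking $i=j-\mu_-(S)$ and summing over $S$ proves \eqref{eq:squeeze}.

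By universal coefficients, $\dim H_*(Y_T;\Q)\leq2$. Each component of $Y_T$ already contributes a point class and a fundamental class. So there is only one component, and it has no other rational homology.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:Besse}]
In our normalization $\cT$ is a positive integer $N$. By \eqref{eq:parity} and Proposition~\ref{prop:dc}, we have $\mu_-(Y_N)=n-1+2k$ for an integer $k\geq1$. For $k\leq i\leq k+n-1$, the degree $n-1+2i$ lies in $[\mu_-(Y_N),\mu_+(Y_N)]$. By Corollary~\ref{cor:gap} it lies in the index interval of no other family. Thus $c_i(W)=N$ by \eqref{eq:spectrality}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We work over $\Q$. By Proposition~\ref{prop:sphere}, $Y_T$ is a single family and has the homology of $S^{2d+1}$. Its Gysin sequence gives $H_l^{S^1}(Y_T)\cong H_{l-2}^{S^1}(Y_T)$ for $1\leq l\leq 2d$, and the higher groups vanish by \eqref{eq:quotient}. Write $\mu_-(Y_T)=n-1+2k$, where again $k\geq1$ is an integer. By \eqref{eq:local}, $CH^{\{T\}}$ is $\Q$ in the degrees
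\[
j=n-1+2i,\qquad k\leq i\leq k+d,
\]
and zero in all others.

This holds for every period, so all local groups lie in degrees of the same parity. Hence all connecting maps in the sequences \eqref{eq:LES} for $CH$ vanish. For $j$ as above we get injections
\[
CH_j^{(0,T)}\hookrightarrow CH_j^{(0,T]}\hookrightarrow CH_j^{(0,\infty)}=\Q ,
\]
the first of which has cokernel $CH_j^{\{T\}}=\Q$. So the first group is zero and the second map is an isomorphism. This says that $c_i(W)=T$.
\end{proof}

By \eqref{eq:spectrality}, no capacity other than those in Theorem~\ref{thm:all} equals $T$. Since $c_k$ is nondecreasing, the sequence $c_1(W),c_2(W),\dots$ therefore lists all periods in increasing order, with $T$ repeated exactly $\frac12(\dim Y_T+1)$ times.

\begin{proof}[Proof of Theorem~\ref{thm:Zoll}]
The list begins with the smallest period $T_1$. Its first $n$ entries agree if and only if $\dim Y_{T_1}=2n-1$, that is, $Y_{T_1}=\partial W$. This means precisely that every orbit has minimal period $T_1=c_1(W)$.
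\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
If $T<T'$ are periods, the last occurrence of $T$ in the list precedes the first occurrence of $T'$. In terms of indices, $\mu_+(Y_T)+2\leq\mu_-(Y_{T'})$. So Lemma~\ref{lem:one} applies to every $t\geq0$. By \eqref{eq:local} and \eqref{eq:LES},
\[
\dim H_*(Y_T;\F)=\dim SH^{\{T\}}(\F)\leq\dim SH^{[0,T]}(\F)+\dim SH^{[0,T)}(\F)=2
\]
for every field $\F$. By universal coefficients, the rational homology sphere $Y_T$ has no torsion in its integral homology.
\end{proof}

\end{document}
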